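# Long-range crystalline order of the one-dimensional lattice supersolid in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-dimensional extended Bose-Hubbard model in a harmonic trap. For every $U<2V$ we prove that the ground state has true long-range density-wave order across the core of an arbitrarily large cloud, once the hopping is small or the filling is large. The proof needs neither an energy gap nor a commensurate density. At weak coupling it reaches the asymptotically exact threshold $\mu_c=4tU/(2V-U)$, and we obtain the structure factor and the weight of the momentum peak at $q=\pi$ explicitly. At strong coupling we prove that the trap center converges to an XXZ ground state on one sublattice, whose momentum distribution diverges at $q=\pi$ for an explicit ratio $U/V$.

## I. INTRODUCTION

A supersolid is a phase-coherent state that spontaneously forms a crystal. For dipolar bosons in a one-dimensional optical lattice, the standard model of this state is

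$$H=-t\sum_i(a_i^\dagger a_{i+1}+\text{H.c.})+\frac U2\sum_i n_i(n_i-1)+V\sum_i n_in_{i+1}+V_T\sum_i i^2n_i .\tag{1}$$

Here $i\in\mathbb Z$, $t\ge0$ is the hopping amplitude, and $V_T>0$ is the trap strength. We assume $0<U<2V$ and put no cutoff on the occupations.

The homogeneous supersolid was found by quantum Monte Carlo [1] and by the density matrix renormalization group (DMRG) [2]. Mishra, Ramanan, Pai, Luthra and Das [3] included the trap. Using DMRG on 140 sites at $U=10t$, they found supersolid regions next to charge-density-wave (CDW) shells. They identified them by peaks at $q=\pi$ in the structure factor and, following Ref. [4], in the momentum distribution. Later simulations found phase separation at small $U$ [5]. Analytical treatments use mean-field theory [6,7] or formal strong-coupling expansions [8]. In particular, Grémaud and Batrouni [9] described the supersolid by an effective XXZ chain.

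These methods do not establish that the crystal survives in an arbitrarily large system, where rare domain walls could destroy it. To our knowledge no proof exists. Quantum Pirogov-Sinai theory [10] treats commensurate insulators. Yin and Lucas [11] recently proved symmetry breaking in gapless magnets, but their Peierls condition requires energy barriers that grow with the size of a domain. A chain has no such barriers.

In this paper we prove three results.

1. The crystal has long-range order at nonzero hopping, whatever the local filling, with a bound independent of the size of the cloud (Theorem 1). This is the main result.
2. At weak coupling both signatures used in Ref. [3] are present exactly when $\mu>\mu_c$, and we compute them (Theorem 2). Large $U/t$ and $V/t$ are therefore not needed.
3. At strong coupling the XXZ description is asymptotically exact, even when the cloud is made infinite first (Theorem 3).

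Section II sets up the method. Section III proves crystalline order, Sec. IV derives the experimental signatures, and Sec. V concludes.

## II. METHOD OF CALCULATION

Let $\psi$ be any ground state of $H-\mu\hat N$ with a definite particle number $N$. We write

$$\mu_i=\mu-V_Ti^2,\qquad R=V_T^{-1/2},\qquad w=\frac VU-\frac12,\qquad \mu_c=\frac{2t}{w}.$$

The momentum distribution and the structure factor are normalized as

$$n(q)=\frac1{2\pi N}\sum_{j,l}\langle a_j^\dagger a_l\rangle e^{iq(j-l)},\qquad S(\pi)=\frac{\langle N_\pi^2\rangle}{N^2},\qquad N_\pi=\sum_i(-1)^in_i .$$

Fix $0<\mu_-<\mu_+$ and let $\mu\in[\mu_-,\mu_+]$. The *core* is the interval $\Lambda=\{i:\mu_i\ge\mu_-\}$. We treat two regimes together, each with a small parameter $\varepsilon$ and a scale factor $\kappa$.

* **(S), strong coupling.** $U$ and $V$ are fixed, $\varepsilon=t$, and $\kappa=1$.
* **(W), weak coupling.** $w$ is fixed, $t\le t_0$ for a fixed $t_0<w\mu_-/2$, and $\varepsilon=\kappa=U$.

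Throughout, $\varepsilon,V_T\le1$, and the constants $c,C>0$ depend only on the fixed parameters. Put $m_i=\kappa n_i$ and

$$K=\kappa(H-\mu\hat N)-E_0\ge0,\qquad K\psi=0 .$$

A state is *admissible* if it has $N$ particles and finite energy. We often use $\pm(a_i^\dagger a_{i+1}+\text{H.c.})\le n_i+n_{i+1}$.

### A. Bond energies

Define

$$h_i(\nu)=\kappa\Big[-t(a_i^\dagger a_{i+1}+\text{H.c.})+\tfrac12f(n_i)+\tfrac12f(n_{i+1})+Vn_in_{i+1}\Big],$$

where $f(n)=Un(n-1)/2-\nu n$.

To *read* a site in (S) is to measure $z=n$. In (W) it is to perform the coherent-state measurement $\int|\alpha\rangle\langle\alpha|\,d^2\alpha/\pi$ and record $z=\sqrt U\alpha$, as in the Berezin-Lieb method [12]. We denote the corresponding number or coherent state by $|z\rangle$. Brackets also denote averages over outcomes. In (W), at given occupation, $|z|^2$ has mean $m+U$ and variance $U(m+U)$. Hence

$$\big\langle\,\big||z|^2-m\big|\,\big\rangle\le C\sqrt U\,(1+\langle m\rangle).\tag{2}$$

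Let $e(z,z')=\langle z,z'|h_i(\nu)|z,z'\rangle$, with minimum $e^*$, and put

$$d=e-e^*\ge0,\qquad D_i=\langle d(z_i,z_{i+1})\rangle .$$

In (S),

$$e=\tfrac12f(z+z')+Uw\,zz'.\tag{3}$$

For $\nu>0$ a minimizing pair is $(x,y)$, where $x\ge1$ minimizes $f$ and $y=0$.

In (W), put $s=|z|^2+|z'|^2$ and $b=\bar zz'$. Then $e=\frac14(s-\nu)^2+w|b-t/w|^2+\text{const}$. This is a squared distance, to be minimized over the convex cone $|b|\le s/2$. Projecting onto the cone gives

$$s^*=\frac{(\nu+2t)_++w(\nu-\mu_c)_+}{1+w},\qquad b^*=\min\Big(\frac{s^*}2,\frac tw\Big),\tag{4}$$

$$d\ge\tfrac14(s-s^*)^2+w|b-b^*|^2 .\tag{5}$$

Define $x\ge y\ge0$ by $x^2+y^2=s^*$ and $xy=b^*$. The numbers $|z|^2,|z'|^2$ are the roots of $X^2-sX+|b|^2$. As $d\to0$ they therefore tend to $x^2,y^2$ in some order, uniformly in the parameters.

A *perfect pattern* alternates between $x$ and $y$, with a common phase in (W). All its bonds have $d=0$.

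The local order parameter is $\sigma_i=(-1)^i\chi(m_i)$. In (S), $\chi(0)=-1$ and $\chi=1$ otherwise. In (W), take the interval $[y^2,x^2]$ at $\nu=\mu_-$, which has midpoint $\mu_-/2$ and length at least $c$. Let $\chi$ be $-1$ below its middle third, $+1$ above it, and linear in between. A domain wall is detected by

$$W_i=1-\sigma_i\sigma_{i+1}\in[0,2].$$

We need three facts. The first holds for bounded $\nu$, and the others for $\nu\in[\mu_-,\mu_+]$.

**(a)** $|\langle h_i\rangle-e^*-D_i|\le C\varepsilon(1+\langle m_i+m_{i+1}\rangle)$. *Reading one site of the bond and preparing it in $|z\rangle$ changes $\langle h_i\rangle$ by at most the same amount.*

In (S) only the hopping term is affected. In (W), both operations leave $a$ unchanged in expectation values, and replace $n$ by $n+1$ and $n(n-1)$ by $(n+1)(n+2)$.

**(b)** *For a constant $\gamma\in(0,\frac12]$,* $\ \gamma\langle W_i\rangle\le D_i+C\sqrt\varepsilon\,(1+\langle m_i+m_{i+1}\rangle)$.

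In (S), $W_i\neq0$ means that both sites are empty or both are occupied. Then $d\ge\min(\mu_-/2,Uw)$. In (W), $x$ increases and $y$ decreases with $\nu\ge\mu_-$. So $1+\chi(|z|^2)\chi(|z'|^2)$ vanishes whenever $d<c$. Equation (2) replaces $|z|^2$ by $m$.

**(c)** *Each $z$ can be given a type, $x$ or $y$, as follows. Let $z^\#$ be the value of the opposite type with the phase of $z$. For every $\delta>0$ and all $z'$,* $\ d(z,z^\#)\le\delta+C_\delta\,d(z,z')$.

In (S), give $z=0$ type $y$, so that $d(z,z^\#)=0$. Give $z\ge1$ type $x$. Then either $z'=z^\#=0$, or $d(z,z')\ge c(1+z^2)\ge c'd(z,0)$. In (W), choose the type nearer to $|z|$. If $d(z,z')$ is below a threshold depending on $\delta$, then $d(z,z^\#)\le\delta$ by continuity. Otherwise use $d(z,z^\#)\le C(1+|z|^4)\le C'(1+d(z,z'))$.

### B. Occupation bounds and localization

**Lemma 1.** *We have $\kappa N\le CR$. Every normalized admissible state satisfies $\sup_i\langle m_i^2\rangle\le C(1+\langle K\rangle)$. No lower bound on $\mu$ is needed.*

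*Proof.* Comparison with the vacuum gives $0\ge E_0\ge\sum_i\langle cm_i^2+(V_Ti^2-C)m_i\rangle_\psi$. Hence

$$\kappa N\le\sum_i\langle(C+1-V_Ti^2)m_i-cm_i^2\rangle_\psi\le\frac1{4c}\sum_i(C+1-V_Ti^2)_+^2\le C'R .$$

Next, empty site $i$ in the given state. Since $K\ge0$ in the new state, $c\langle m_i^2\rangle\le\langle K\rangle+C\langle m_{i-1}+m_i+m_{i+1}\rangle$. The finite number $A^2=\sup_i\langle m_i^2\rangle$ thus obeys $cA^2\le\langle K\rangle+3CA$. ∎

Let $F=(F_\alpha)$ be a bounded real vector function of the occupations in an interval $B$. Suppose one hop changes $F$ by at most $\kappa\beta$ in Euclidean norm. The IMS localization identity [13], written in the occupation basis, is

$$\sum_\alpha\langle F_\alpha\phi|K|F_\alpha\phi\rangle-\mathrm{Re}\langle|F|^2\phi|K|\phi\rangle=-\frac12\sum_{n,n'}\bar\phi(n)K_{nn'}\phi(n')\,|F(n)-F(n')|^2 .$$

Only the $|B|+1$ bonds touching $B$ contribute. Each gives at most $\frac12\kappa^2\beta^2t\,\langle\phi|m_i+m_{i+1}|\phi\rangle$. Since $\kappa^2t\le C\varepsilon$, Lemma 1 shows that for admissible $\phi$

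$$\sum_\alpha\langle F_\alpha\phi|K|F_\alpha\phi\rangle\le\mathrm{Re}\langle|F|^2\phi|K|\phi\rangle+C\varepsilon\beta^2|B|\,\langle\phi|K+1|\phi\rangle .\tag{6}$$

## III. RESULTS AND DISCUSSION

Let $\tau_i=\operatorname{sgn}\sigma_i=(-1)^i\operatorname{sgn}(n_i-\bar n)$, where $\bar n=1/2$ in (S) and $\bar n=\mu_-/(2U)$ in (W).

**Theorem 1.** *In either regime there are constants $\varepsilon_0,C>0$ such that, whenever $\varepsilon\le\varepsilon_0$ and $V_T\le\varepsilon_0$,*

$$\langle\tau_i\tau_j\rangle_\psi\ge1-C\varepsilon\qquad\text{for all distinct }i,j\in\Lambda .\tag{7}$$

The constants do not depend on $V_T$. So (7) holds at arbitrarily large distances with the couplings held fixed.

The proof has two steps. We first show that a wall at a known position costs energy. We then show that a wall at an unknown position can be located for much less energy than it costs.

### A. Energy of a wall

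**Lemma 2.** *Let $\eta>0$. If $\varepsilon$ and $V_T$ are small enough, every normalized admissible state satisfies $\langle K\rangle\ge\gamma\langle W_p\rangle-\eta$ for all $p\in\Lambda$.*

*Proof.* Since $\gamma W_p\le1$, we may assume $\langle K\rangle\le1$. Lemma 1 then bounds all $\langle m_i^2\rangle$ and $D_i$ by a constant. Take $\nu=\mu_p$, so that

$$\kappa(H-\mu\hat N)=\sum_ih_i(\nu)+V_T\sum_i(i^2-p^2)m_i .$$

Fix $M\ge2$ and sites $j\in[p-M,p-2]$ and $k\in[p+2,p+M]$. We remove walls by a lattice shift, an idea used for classical lattice gases by Dobrushin [14]. Construct a new mixed state as follows.

1. Read the sites $j,\dots,k$. Prepare the two end sites in $|z_j\rangle$ and $|z_k\rangle$, and discard the sites between them.
2. In (W), rotate the phase of all sites $i\ge k$ so that $z_k$ acquires the phase of $z_j$.
3. If the types of $z_j$ and $z_k$ do not fit an alternating pattern at distance $k-j$, translate all sites $i\ge k$ by $+1$ or $-1$, with equal probability.
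4. Fill the gap with the perfect pattern that starts with $z_j^\#$. It ends with $z_k^\#$.

We compare the average energies before and after.

The old bonds between $j$ and $k$ have energy $(k-j)e^*+\sum_{i=j}^{k-1}D_i+O(M\varepsilon)$, by (a). The mean number of new bonds is again $k-j$. By (c), their energy is at most $(k-j)e^*+2\delta+C_\delta(D_j+D_{k-1})$.

The two adjoining bonds change by $O(\varepsilon)$, again by (a). All other bonds keep their energy, because $h_i(\nu)$ is invariant under translations and common phase rotations.

Inside the window $|V_T(i^2-p^2)|\le C_M\sqrt{V_T}$, because $|p|\le CR$. To its right, the terms linear in the shift cancel, since $\frac12[(i+1)^2+(i-1)^2]-i^2=1$. The trap energy there rises by at most $V_T\kappa N\le C\sqrt{V_T}$.

The new state also has $K\ge0$. Therefore

$$\sum_{i=j}^{k-1}D_i\le\langle K\rangle+2\delta+C_\delta(D_j+D_{k-1})+C_M(\varepsilon+\sqrt{V_T}).\tag{8}$$

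First use (8) with $\delta=1$, $j=p-M$ and $k=p+M$. Once its last term is at most 1, it bounds the sum of the $D_i$ over the whole window by a constant $C_1$ independent of $M$. We can then choose $j$ and $k$ with $D_j,D_{k-1}\le C_1/(M-1)$. A second use of (8) gives

$$D_p\le\langle K\rangle+2\delta+\frac{2C_\delta C_1}{M-1}+C_M(\varepsilon+\sqrt{V_T}).$$

Choose $\delta$ small, then $M$ large, then $\varepsilon$ and $V_T$ small, and apply (b). ∎

### B. Locating a wall

*Proof of Theorem 1.* A *$k$-block* is an interval $B\subset\Lambda$ of length $2^k$, with $k\ge1$. Let $\sigma_B$ be the mean of $\sigma_i$ over $B$. One hop changes it by at most $C\kappa2^{-k}$. Put

$$\theta_k=\frac58+\frac1{8k}.$$

Let $A_k$ be the infimum of $\langle K+1\rangle$ over all $k$-blocks $B$ and all normalized admissible states supported on configurations with $|\sigma_B|\le\theta_k$.

For a two-site block, $|\sigma_B|\le3/4$ implies $\sigma_p\sigma_{p+1}\le9/16$, so $W_p\ge7/16$. Lemma 2 with $\eta=\gamma/16$ gives

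$$A_1\ge1+3\gamma/8 .$$

Now let $B$ be a $(k+1)$-block, and let $B_1,B_2,B_3$ be its left, central and right $k$-blocks. If $|\sigma_B|\le\theta_{k+1}$, then $|\sigma_{B_\alpha}|\le\theta_{k+1}$ for some $\alpha$. Indeed, consecutive blocks among the three share half their sites, so their means differ by at most 1. If all three means exceeded $\theta_{k+1}>1/2$ in modulus, they would have the same sign. This would force $|\sigma_B|>\theta_{k+1}$.

Let $u_\alpha$ equal 1 for $|\sigma_{B_\alpha}|\le\theta_{k+1}$, vanish for $|\sigma_{B_\alpha}|\ge\theta_k$, and be linear in between. Set $F=u/\max(1,|u|)$. Projection onto the unit ball does not increase distances, so (6) applies with $\beta=Ck^22^{-k}$.

Suppose $\phi$ is normalized and supported on $|\sigma_B|\le\theta_{k+1}$. Then $|F|=1$ on its support, and $F_\alpha\phi$ is supported on $|\sigma_{B_\alpha}|\le\theta_k$. Hence

$$A_k\le\sum_\alpha\langle F_\alpha\phi|K+1|F_\alpha\phi\rangle\le(1+C\varepsilon k^42^{-k})\,\langle\phi|K+1|\phi\rangle .$$

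Thus $A_{k+1}\ge A_k/(1+C\varepsilon k^42^{-k})$. These losses are summable over all scales. For small $\varepsilon$,

$$A_k\ge(1+3\gamma/8)\,e^{-C\varepsilon}\ge1+\gamma/4\qquad\text{for every }k.\tag{9}$$

We now apply this to the ground state. For a $k$-block $B$, let the scalar function $F$ equal 1 for $|\sigma_B|\le1/2$, vanish for $|\sigma_B|\ge5/8$, and be linear in between. Using (9), then (6) with $\beta=C2^{-k}$ and $K\psi=0$, we get

$$\frac\gamma4\,\mathrm{Prob}\big(|\sigma_B|\le\tfrac12\big)\le\frac\gamma4\|F\psi\|^2\le\langle F\psi|K|F\psi\rangle\le C\varepsilon2^{-k}.\tag{10}$$

Finally take $i<j$ in $\Lambda$, and let $k$ be maximal with $2^k\le j-i+1$. Join $i$ to $j$ by a chain consisting of

* the blocks of lengths $2,4,\dots,2^k$ that start at $i$;
* one $k$-block sharing at least half its sites with the preceding and the following block;
* the blocks of lengths $2^k,\dots,4,2$ that end at $j$.

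Each length occurs at most three times. By (10), all these blocks have $|\sigma_B|>1/2$ except with probability $C\varepsilon$. Consecutive means differ by at most 1, so they then have the same sign. The two-site blocks at the ends force $\sigma_i$ and $\sigma_j$ to have that sign too. ∎

### C. Consequences

In (S) no value of the chemical potential in $[\mu_-,\mu_+]$ is excluded. With probability $1-O(t)$, any two sites of the core agree on which sublattice is occupied. This remains true when they lie in different CDW shells, or in the supersolid regions between those shells. Since (7) is uniform in $V_T$, it also holds in every homogeneous state obtained at the trap center as $V_T\to0$.

Regime (W) also covers arbitrary fixed couplings at large filling.

**Corollary.** *Fix any $t$, $V_T$ and $0<U<2V$. For sufficiently large $\mu$, we have $\langle\tau_i\tau_j\rangle\ge1-CU/\mu$ for all distinct sites with $\mu_i,\mu_j\ge\mu/2$, where $\bar n=\mu/(4U)$.*

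*Proof.* Divide all energies by $\mu$. Apply (W) with $\mu_-=1/2$, $\mu_+=1$ and $t_0=w/8$. ∎

## IV. EXPERIMENTAL SIGNATURES

### A. Weak coupling

Let $P_\pi=\int_{\cos q<0}n(q)\,dq$ be the fraction of atoms in the half of the Brillouin zone around $q=\pi$. Put $\zeta=(U+\sqrt{V_T})^{1/2}$ and

$$Z=\int s^*(\mu-\xi^2)\,d\xi=\frac{4\big[(\mu+2t)^{3/2}+w(\mu-\mu_c)_+^{3/2}\big]}{3(1+w)} .$$

**Theorem 2.** *Fix $t>0$, $w>0$ and $\mu>-2t$. As $U\to0$ and $V_T\to0$, at any relative rate,*

$$\int n(q)\sin^2q\,dq=O(\zeta),\qquad P_\pi=\frac{2(\mu-\mu_c)_+^{3/2}}{3Z}+O(\zeta),\tag{11}$$

$$S(\pi)\to\frac1{Z^2}\Big[\int_{\xi^2<\mu-\mu_c}\sqrt{(\mu-\xi^2)^2-\mu_c^2}\;d\xi\Big]^2 .\tag{12}$$

Thus $n(q)$ concentrates in peaks of width $O(\sqrt\zeta)$ at $0$ and $\pi$. The value $\mu_c$ is the familiar mean-field point where the mode at $q=\pi$ softens (see, e.g., Ref. [6]). The theorem shows that it is the true threshold in this limit, however large the cloud.

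*Proof.* With $\nu_i=\mu-V_Ti(i+1)$ we have exactly $U(H-\mu\hat N)=\sum_ih_i(\nu_i)$. Starred quantities and $D_i$ now refer to $\nu_i$. Call a bond *inner* if $\nu_i\ge-2t-2$, and *outer* otherwise. There are $O(R)$ inner bonds. On outer bonds, $h_i\ge m_i+m_{i+1}$.

Take the coherent trial state with $z_i=x(\nu_i)$ for even $i$ and $z_i=y(\nu_i)$ for odd $i$. Its energy on bond $i$ exceeds $e_i^*$ by at most

$$C\big(|x(\nu_{i+1})-x(\nu_i)|+|y(\nu_{i+1})-y(\nu_i)|\big).$$

The functions $x$ and $y$ are bounded and piecewise monotone on $\nu\le\mu$, so the total excess is $O(1)$. Combining this with (a) and Lemma 1 gives

$$\sum_{\rm inner}D_i+\sum_{\rm outer}\langle m_i+m_{i+1}\rangle\le C(1+UR)=CR\zeta^2 .\tag{13}$$

Let $\eta_i=|s_i-s_i^*|+|b_i-b_i^*|$. Equations (5) and (13) and the Cauchy-Schwarz inequality give $\sum_{\rm inner}\langle\eta_i\rangle\le CR\zeta$. Therefore

$$2UN=\sum_is_i^*+O(R\zeta)=R\,[Z+O(\zeta)],\qquad U\sum_i\mathrm{Re}\langle a_i^\dagger a_{i+1}\rangle=\sum_ib_i^*+O(R\zeta).\tag{14}$$

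For two adjacent inner bonds put $r=\eta_{i-1}+\eta_i+C\sqrt{V_T}$. Both bonds then lie within $r$ of $(s_i^*,b_i^*)$. We claim that

$$|z_{i+1}-z_{i-1}|^2\le Cr .$$

By (4), $s_i^*\le Cb_i^*$. If $r\ge b_i^*/2$, the left side is at most $2(s_{i-1}+s_i)\le Cr$. Otherwise $|z_i|^2\ge|b_i|^2/s_i\ge cb_i^*\ge cr$. The claim then follows from $|z_i|\,|z_{i+1}-z_{i-1}|=|b_i-\bar b_{i-1}|\le2r$.

Summing over $i$, and using (13) for the outer bonds, we obtain

$$4UN\int n(q)\sin^2q\,dq=U\sum_i\|(a_{i+1}-a_{i-1})\psi\|^2\le CR\zeta .$$

This is the first part of (11). Since $1-|\cos q|\le\sin^2q$, it implies $1-2P_\pi=\int n(q)\cos q\,dq+O(\zeta)$. The second part follows from (14) and the identity $s^*-2b^*=(\nu-\mu_c)_+$.

For (12), let $\Gamma_i=(s_i^{*2}-4b_i^{*2})^{1/2}$. It equals $(\nu_i^2-\mu_c^2)^{1/2}$ for $\nu_i>\mu_c$ and vanishes otherwise. The quantity

$$\big||z_i|^2-|z_{i+1}|^2\big|=(s_i^2-4|b_i|^2)^{1/2}$$

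differs from $\Gamma_i$ by at most $C(\sqrt{\eta_i}+\eta_i)$. With (2) and (13), this gives

$$\sum_i\big\langle\,\big||m_i-m_{i+1}|-\Gamma_i\big|\,\big\rangle=o(R).\tag{15}$$

Now $2UN_\pi=\sum_i(-1)^i(m_i-m_{i+1})$. For $\mu\le\mu_c$, Eq. (15) already shows that $\langle|N_\pi|\rangle/N\to0$.

For $\mu>\mu_c$ we also need the signs of the terms, which energy estimates alone do not control. Apply Theorem 1 with any $\mu_-\in(\mu_c,\mu)$. Each term in the core has the sign $\tau_0$, except with probability $CU$. By Lemma 1 and Cauchy-Schwarz, the exception contributes $O(\sqrt U)$ per bond. Hence

$$\Big\langle\Big|2U|N_\pi|-\sum_i\Gamma_i\Big|\Big\rangle\le CR\sqrt{\mu_-^2-\mu_c^2}+o(R),$$

where the first term accounts for bonds outside the core and its constant is independent of $\mu_-$. Take the limit and then let $\mu_-\downarrow\mu_c$. Since $|N_\pi|\le N$, Eq. (12) follows. ∎

### B. Strong coupling

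We now turn to the supersolid between half and unit filling, studied in Ref. [3]. Fix $U<2V$ and put $\mu=U+\lambda t^2$.

Average each local ground-state expectation over the $\ell$ translates nearest the trap center. Let $V_T\to0$, then $\ell\to\infty$, then $t\to0$, along subsequences. By Lemma 1, limit states $\omega$ exist and the averages of $a_i^\dagger a_j$ converge. Write $G(r)=\omega(a_0^\dagger a_r)$.

The effective Hamiltonian below is the one obtained perturbatively in Ref. [9], adapted to this range of fillings. What we add is the proof of convergence.

**Theorem 3.** *The state $\omega$ is an equal mixture of the two translates of a state with one sublattice empty and one or two atoms on each remaining site. The extra atoms are hard-core bosons $c_l$ that minimize the energy per site of*

$$H_{\rm eff}=\sum_l\Big[-J(c_l^\dagger c_{l+1}+\text{H.c.})+g\,c_l^\dagger c_l\,c_{l+1}^\dagger c_{l+1}-(\lambda-\lambda_0)c_l^\dagger c_l\Big],\tag{16}$$

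$$J=\frac2{2V-U},\qquad g=2J-\frac4{3V-U}-\frac1V,\qquad\lambda_0=\frac3V-2J .$$

*Moreover, $G(r)=0$ for odd $r$, and $G(2r)=\langle c_0^\dagger c_r\rangle$ for $r\ne0$.*

*Proof.* Use $d_i=d(n_i,n_{i+1})$ from (3) with $\nu=U$. It vanishes exactly when one site is empty and the other holds one or two atoms. Call configurations made of such bonds *patterns*. The homogeneous Hamiltonian is, up to a constant, $\sum d_i-tT-\lambda t^2\sum n_i$, where $T=\sum_i(a_i^\dagger a_{i+1}+\text{H.c.})$. Sums run over the window of $\ell$ sites. Boundary terms are $O(1)$ by Lemma 1.

Let $\Pi_j$ project onto patterns on $[j-5,j+5]$ with site $j$ empty, and put

$$X_j=a_j^\dagger(a_{j-1}+a_{j+1})\Pi_j .$$

Let $Q_j$ project onto the configurations that $X_j$ can produce. In these, $n_j=1$, the sites $j\pm2,j\pm4$ are empty, and the sites $j\pm3,j\pm5$ are occupied. So $Q_jQ_{j'}=0$ for $0<|j-j'|<4$. With $\Delta_j=\sum_{i=j-2}^{j+1}d_i$, it follows that $\sum_j\Delta_jQ_j\le\sum_id_i$. For the central triples $011$, $012$, $111$, $112$ and their mirror images, $\Delta_j$ equals $V$, $2V$, $2V-U$, $3V-U$, respectively.

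Any hop not contained in $\sum_j(X_j+X_j^\dagger)$ joins two configurations that both have a bond with $d>0$ within six sites. Nonzero values of $d$ are at least $c$, and $n_i+n_{i+1}\le C(1+d_i)$. These hops are therefore bounded by $C\sum d_i$. For $\alpha>0$, completing the square gives

$$\alpha\Delta_jQ_j-t(X_j+X_j^\dagger)\ge-\alpha^{-1}t^2X_j^\dagger\Delta_j^{-1}X_j .$$

Taking $\alpha=1-\sqrt t-Ct$, we obtain

$$\sum d_i-tT\ge\sqrt t\sum d_i-t^2(1+C\sqrt t)\sum X_j^\dagger\Delta_j^{-1}X_j .\tag{17}$$

On patterns, $X_j^\dagger\Delta_j^{-1}X_j$ acts on the pair $(n_{j-1},n_{j+1})$. Its diagonal entries for $(1,1)$, $(1,2)$, $(2,2)$ are $2/V$, $J+1/(2V)$, $4/(3V-U)$. Its entry between $(1,2)$ and $(2,1)$ is $J$. Hence

$$Y=-\sum X_j^\dagger\Delta_j^{-1}X_j-\lambda\sum n_i$$

equals (16) up to a constant. Let $e_0$ be its least energy per site on patterns.

For an upper bound, cut the window into segments of even length $L$. On each, take a ground state $\phi_0$ of the open chain (16) with definite particle number, always on the same sublattice. Normalize $(1+t\sum_j\Delta_j^{-1}X_j)\phi_0$, summing over those $j$ for which $[j-5,j+5]$ lies in the segment. In the product of these states, bonds between segments have $d=0$ and zero mean hopping. The energy per site is $t^2[e_0+O(1/L)]+O_L(t^3)$.

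Replacing the window of $\psi$ by this state cannot lower the energy. After the limits $V_T\to0$ and $\ell\to\infty$, comparison with (17) gives

$$t^{-3/2}\langle d_i\rangle+\langle Y\rangle/\ell\le e_0+O(1/L)+O_L(\sqrt t).$$

Let $t\to0$ and then $L\to\infty$. The limit state lives on patterns and minimizes $Y$.

No local operator connects the two sublattices of patterns. This gives the mixture and the vanishing of $G$ at odd distances. On the occupied sublattice $a$ acts as $\sqrt2\,c$, which gives $G(2r)$. ∎

The interaction $g$ vanishes at $U/V=(5-\sqrt{17})/2$. Equation (16) then describes free Jordan-Wigner fermions. For $|\lambda-\lambda_0|<2J$ the minimizer is the Fermi sea with $\cos k_F=(\lambda_0-\lambda)/(2J)$. The density $(1+k_F/\pi)/2$ takes every value between $1/2$ and $1$.

In this state $\langle c_0^\dagger c_r\rangle\sim A\,r^{-1/2}$ with $A>0$ [15]. Hence $\sum_rG(r)e^{iqr}$ diverges at both $q=0$ and $q=\pi$.

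### C. Summary of signatures

* **Weak coupling, $\mu\le\mu_c$.**
  * $S(\pi)$ and $P_\pi$ both tend to zero.
  * $n(q)$ concentrates at $q=0$.
* **Weak coupling, $\mu>\mu_c$.**
  * $S(\pi)$ and $P_\pi$ tend to the positive values (12) and (11).
  * At onset these values grow as $(\mu-\mu_c)^2$ and $(\mu-\mu_c)^{3/2}$.
* **Strong coupling.**
  * Site-resolved images show the same sublattice order across all shells of the core.
  * For $\mu=U+\lambda t^2$, the limiting momentum distribution of the trap center has period $\pi$.

## V. CONCLUSION

We have proved that the trapped extended Bose-Hubbard chain has true long-range crystalline order for every $U<2V$, at small hopping or large filling, with no assumption of a gap or of commensurability. The reason is that narrowing down the position of a domain wall costs an energy that is summable over length scales. We have also derived the structure factor and the momentum peak at $q=\pi$ for clouds of unlimited size.

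Two limitations remain. We have not evaluated the constants, so the theorems do not certify the particular small systems simulated in Ref. [3]. Also, crystalline order is proved at fixed couplings and all distances, whereas phase coherence is proved over distances that diverge as the small parameter tends to zero. Algebraic decay of the one-body density matrix at fixed couplings is not proved here.
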